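# Conformal arc-length from one determinant: a short proof of the Langevin–O'Hara theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langevin and O'Hara proved that the osculating circles of a space curve form a null curve γ in the space of circles, and that the ½-dimensional length of γ is $12^{-1/4}$ times the conformal arc-length. We give a short proof by pairing the velocities of γ at two different points. One determinant yields both the nullity of γ and the conformal arc-length element, and the sums defining the ½-dimensional length become Riemann sums. The proof uses no Taylor expansion and no second derivative of γ. It applies to every regular $C^3$ curve in $\mathbb R^n$ or $S^n$, including curves with vertices or inflection points.

## 1. The theorem

We use the definitions of [LO], in any dimension $n\ge2$.

**Circles.** Let $V=\mathbb R^{n+2}$, with the Lorentz product $\langle y,z\rangle=-y_0z_0+y_1z_1+\dots+y_{n+1}z_{n+1}$. Embed $\mathbb R^n$ and the unit sphere $S^n\subset\mathbb R^{n+1}$ in the light cone by

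$$
p\mapsto\Big(1+\tfrac{|p|^2}{4},\,-1+\tfrac{|p|^2}{4},\,p\Big)
\qquad\text{and}\qquad p\mapsto(1,p),
\tag{1}
$$

respectively. On $\bigwedge^3V$ put

$$
\langle y_1\wedge y_2\wedge y_3,\ z_1\wedge z_2\wedge z_3\rangle=-\det\big(\langle y_i,z_j\rangle\big),
\qquad \|\alpha\|=|\langle\alpha,\alpha\rangle|^{1/2}.
\tag{2}
$$

Lines count as circles. Under (1), a circle spans a timelike 3-dimensional subspace of $V$, and an oriented circle is identified with the corresponding unit 3-vector. Explicitly, this is $c\wedge c'\wedge c''/\|c\wedge c'\wedge c''\|$, where $c$ is any positively oriented regular parametrization of the embedded circle.

**Conformal arc-length.** Let $m$ be a unit-speed curve in $\mathbb R^n$ or $S^n$. Put

$$
\nu=\big|\,m'''-(m'''\cdot m')\,m'\,\big|,\qquad d\rho=\sqrt\nu\;ds .
$$

The zeros of ν are the *vertices* of $m$, and $d\rho$ is the *conformal arc-length element*. For $n=3$, wherever the Frenet frame $T,N,B$ exists, the Frenet equations show that the part of $m'''$ orthogonal to $T$ is $\kappa'N+\kappa\tau B$. Thus $d\rho=\sqrt[4]{\kappa'^2+\kappa^2\tau^2}\,ds$, as in [LO].

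**Theorem.** *Let $m$ be a unit-speed $C^3$ curve in $\mathbb R^n$ or $S^n$, defined on $[0,L]$, and let $\gamma(s)\in\bigwedge^3V$ be its oriented osculating circle at $m(s)$. Then γ is of class $C^1$, it satisfies $\langle\gamma',\gamma'\rangle=0$, and*

$$
\int_0^L d\rho\;=\;\sqrt[4]{12}\ \lim\ \sum_i\sqrt{\|\gamma(s_{i+1})-\gamma(s_i)\|}\,.
\tag{3}
$$

*The limit is taken over all subdivisions $0=s_0<\dots<s_k=L$ as the mesh tends to $0$.*

A change of parameter and its inverse are uniformly continuous, so the mesh may be measured in any parameter.

## 2. Previous work and what is new

Conformal arc-length goes back to Liebmann and Takasu; see [LO, §1]. For sufficiently smooth curves and $n=3$, the theorem is due to Langevin and O'Hara [LO, Theorem 7.2 and Corollary 7.4]. They also treat $n=2$.

Their proof is the simplest earlier one that I know. Write $x$ for the image of $m$ in the light cone. They first show that $\gamma=x\wedge x'\wedge x''$, and then proceed in three stages.

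1. One determinant shows that γ is null.
2. A table of products of the derivatives of $x$ up to order four, and three further determinants, give $\langle\gamma'',\gamma''\rangle=\nu^2$.
3. A separate proposition on null curves expands the squared chord to fourth order, using the twice-differentiated nullity condition. It assumes that γ is piecewise $C^4$, which corresponds to six derivatives of $m$.

The sequel [LOS] quotes the result of [LO] and builds a moving frame from it. Salvai [S] proves a centro-affine analogue, again by computing the acceleration of a null curve. Conformal arc-length in higher dimensions is treated by moving frames in [MMR] and by tractors in [ŠŽ]. The 3-vector $x\wedge x'\wedge x''$ appears in tractor form in [GST].

**What is new** is the proof of (3) through the two-point identity

$$
\langle\gamma'(s),\gamma'(t)\rangle=(t-s)^2K(s,t),
\qquad K\text{ continuous},\qquad K(s,s)=-\tfrac12\,\nu(s)^2 .
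\tag{4}
$$

This identity and one elementary integral replace all three stages above. They also lower the regularity needed to three derivatives, the number that occurs in the definition of $d\rho$.

The formulas for γ and γ′ in Step 1 come from [LO] and are proved again here. In the plane, (4) can also be read off from their observation that γ′ is identified with $\kappa'x$ [LO, §5.1]. No result from the cited papers is used in the proof.

## 3. Proof of the theorem

### Step 1. The velocity of γ

Let $x$ be the image of $m$ under (1). The extra coordinates in (1) either cancel in the Lorentz product or are constant. Hence

$$
\langle x^{(i)},x^{(j)}\rangle=m^{(i)}\cdot m^{(j)}\qquad(1\le i,j\le3).
$$

Differentiating $\langle x,x\rangle=0$ and $\langle x',x'\rangle=1$ gives

$$
\langle x,x'\rangle=\langle x',x''\rangle=0,\qquad \langle x,x''\rangle=-1,\qquad \langle x,x'''\rangle=0 .
$$

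So the Gram matrix of $x,x',x''$ has antidiagonal $-1,1,-1$ and zeros above it. Its determinant is $-1$, and $x\wedge x'\wedge x''$ is a unit 3-vector.

The osculating circle, parametrized by arc-length, agrees with $x$ to second order at the point of contact. Therefore $\gamma=x\wedge x'\wedge x''$. This is of class $C^1$, and

$$
\gamma'=x\wedge x'\wedge x'''=x\wedge x'\wedge w,
\qquad\text{where } w=x'''-\langle x''',x'\rangle\,x' .
$$

The vector $w$ depends continuously on $s$, is orthogonal to $x$ and $x'$, and satisfies $\langle w,w\rangle=\nu^2$.

### Step 2. The two-point identity

Subscripts denote evaluation at $s$ or $t$. Put $h=t-s$ and write

$$
x_t-x_s=h\,e,\qquad e=e(s,t)=\int_0^1x'(s+\theta h)\,d\theta .
$$

Then $e$ is continuous on $[0,L]^2$, and $e(s,s)=x'_s$.

Let $v$ stand for either $x'$ or $w$. At every point, $x$ is null and orthogonal to $v$. It follows that

$$
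\langle x_s,x_t\rangle=-\tfrac12h^2\langle e,e\rangle,\qquad
\langle x_s,v_t\rangle=-h\langle e,v_t\rangle,\qquad
\langle v_s,x_t\rangle=h\langle v_s,e\rangle .
$$

Now compute $\langle\gamma'_s,\gamma'_t\rangle$ by (2). Take a factor $-h$ out of the first row and a factor $h$ out of the first column. This gives $\langle\gamma'_s,\gamma'_t\rangle=h^2K(s,t)$, where

$$
K(s,t)=
\begin{vmatrix}
\frac12\langle e,e\rangle&\langle e,x'_t\rangle&\langle e,w_t\rangle\\[2pt]
\langle x'_s,e\rangle&\langle x'_s,x'_t\rangle&\langle x'_s,w_t\rangle\\[2pt]
\langle w_s,e\rangle&\langle w_s,x'_t\rangle&\langle w_s,w_t\rangle
\end{vmatrix}.
$$

The function $K$ is continuous, and

$$
K(s,s)=
\begin{vmatrix}
\frac12&1&0\\ 1&1&0\\ 0&0&\nu^2
\end{vmatrix}
=-\tfrac12\,\nu(s)^2 .
$$

This proves (4). Taking $t=s$ in (4) shows that γ is null.

### Step 3. Integration

Let $0\le a<b\le L$. Since $\int_a^b\!\int_a^b(t-s)^2\,ds\,dt=(b-a)^4/6$, identity (4) and the weighted mean value theorem for integrals give

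$$
\big\langle\gamma(b)-\gamma(a),\,\gamma(b)-\gamma(a)\big\rangle
=\int_a^b\!\!\int_a^b(t-s)^2K(s,t)\,ds\,dt
=\frac{K(\xi,\eta)}{6}\,(b-a)^4
$$

for some $\xi,\eta\in[a,b]$. Put $f=|K/6|^{1/4}$. Then, for every subdivision,

$$
\sum_i\sqrt{\|\gamma(s_{i+1})-\gamma(s_i)\|}=\sum_i f(\xi_i,\eta_i)\,(s_{i+1}-s_i),
\qquad \xi_i,\eta_i\in[s_i,s_{i+1}].
$$

The function $f$ is uniformly continuous on $[0,L]^2$. Replacing each $f(\xi_i,\eta_i)$ by $f(s_i,s_i)$ therefore changes the sum by an amount that tends to $0$ with the mesh. The resulting Riemann sums converge to

$$
\int_0^Lf(s,s)\,ds=\int_0^L\Big(\frac{\nu^2}{12}\Big)^{1/4}ds=12^{-1/4}\int_0^Ld\rho .
$$

This proves (3). ∎

## 4. The companion statements

The statements that accompany the main theorem in [LO] follow quickly. None of them was needed above.

**The infinitesimal form** ([LO, Theorem 7.3]). *Let $s=\sigma(u)$ be an increasing $C^1$ change of parameter, and put $g=\gamma\circ\sigma$. Wherever $\ddot g$ exists,*

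$$
d\rho=\sqrt[4]{\langle\ddot g,\ddot g\rangle}\;du .
$$

*Proof.* Since $\dot g$ is null, (4) gives

$$
\big\langle\dot g(r)-\dot g(u),\,\dot g(r)-\dot g(u)\big\rangle
=-2\,\dot\sigma(u)\,\dot\sigma(r)\,\big(\sigma(r)-\sigma(u)\big)^2K\big(\sigma(u),\sigma(r)\big).
$$

Divide by $(r-u)^2$ and let $r\to u$. The result is $\langle\ddot g,\ddot g\rangle=\nu^2\dot\sigma^4$. ∎

**Vertices.** *The null vector γ′ vanishes exactly at the vertices of $m$.*

*Proof.* If $\nu\neq0$, then $x'$ and $w$ span a spacelike plane orthogonal to the nonzero vector $x$. Hence $x\wedge x'\wedge w\ne0$. If $\nu=0$, then $w$ and $x$ are orthogonal null vectors in a Lorentz space. Hence $w$ is a multiple of $x$, and $\gamma'=0$. ∎

**Conformal invariance.** *Conformal arc-length is preserved by Möbius transformations and by stereographic projection.*

*Proof.* These maps preserve circles and order of contact, so they carry osculating circles to osculating circles. On null lines they are induced by Lorentz transformations of $V$, which preserve (2). Thus the sums in (3) are unchanged. ∎

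In particular, for a curve in $S^3$ it does not matter whether $d\rho$ is defined as in §1 or by stereographic projection to $\mathbb R^3$.

**Piecewise smooth curves.** *Formula (3) also holds if $m$ is $C^2$ and piecewise $C^3$.*

*Proof.* The curve $\gamma=x\wedge x'\wedge x''$ is still uniformly continuous. Inserting the finitely many break points into a subdivision therefore changes the sum by an amount that tends to $0$ with the mesh. Now apply the theorem to each piece. ∎
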